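\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\bg}{\bar{\gamma}}
\newcommand{\ez}{\mathbf{e}_3}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\br}[1]{\langle #1\rangle}

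\begin{document}

\title{Global existence and uniform-in-time singular limits for compressible rotating Euler equations with low Mach and Rossby numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\small\textbf{Abstract}: We consider the 3D compressible rotating Euler equations with ill-prepared data of finite energy, when the Rossby number $\e$ tends to zero and the Mach number is at most comparable to $\e$. The known lifespans are shorter than $\e^{-1}$. We prove two results on the whole half-line $t\geq0$. First, every datum in $H^m$ admits a correction, tending to zero in $H^m$, after which the strong solution is global and scatters to a linear wave. For a dense class of data the correction is $O(\e)$. Second, without any correction, every dissipative weak solution approaches the linear wave in the energy norm uniformly in $t\geq0$, and the total energy it ever dissipates tends to zero. Without rotation this is false, even for pure sound waves. The proofs use two algebraic properties of the dispersion relation off the vertical axis and the horizontal plane: the group velocity determines both the type and the frequency of a wave, and no wave resonates with its second harmonic. The estimates are uniform in the ratio of the two parameters.

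\textbf{AMS Subject Classification}: 35Q31; 76U05; 76M45; 35B40
\end{quote}

\section{Introduction}

This paper concerns the behavior, for all positive times, of the isentropic Euler equations in a rotating frame:
\begin{equation}\label{el}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\frac1\e\ez\times\rho u+\frac1{\delta^2}\nabla P(\rho)=0.
\end{cases}
\end{equation}
Here $x\in\R^3$, the density $\rho$ tends to $1$ at infinity, $u$ is the velocity, $\ez=(0,0,1)^\top$, and $P(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$. The Rossby number $\e$ and the Mach number $\delta$ are subject to
\begin{equation}\label{reg}
0<\nu:=\delta/\e\leq\nu_0,
\end{equation}
where $\nu_0$ is an arbitrary fixed number. As $\e\to0$, this covers the two-scale limit, in which $\nu$ is constant, and the three-scale limit, in which $\nu\to0$. With $\bg=\frac{\gamma-1}2$, $\rho=(1+\bg\delta b)^{1/\bg}$ and $U=(b,u)^\top$, the system becomes
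\begin{equation}\label{CEL}
\partial_tU+\frac1\delta\cL U+\cN(U,U)=0,
\end{equation}
where
\[
\cL U=\begin{bmatrix}\dv u\\ \nu\ez\times u+\nabla b\end{bmatrix},\qquad
\cN(U,\tilde U)=\begin{bmatrix}u\cdot\nabla\tilde b+\bg b\,\dv\tilde u\\ u\cdot\nabla\tilde u+\bg b\nabla\tilde b\end{bmatrix}.
\]
Up to the normalization of $\delta$, this is the system studied in \cite{Mu}. The linear waves are given by the group $S(t)=e^{-t\cL/\delta}$, which is unitary on every $H^m$.

For incompressible fluids the stabilizing role of rotation is well established. Strichartz estimates give global solutions in the viscous case \cite{CDGG} and long lifespans in the inviscid case \cite{Du,KLT}. Small localized data lead to global inviscid solutions, as shown by Guo, Pausader and Widmayer \cite{GPW} under axial symmetry and by Ren and Tian \cite{RT} in general.

Compressibility adds sound waves, which tend to steepen. Without rotation, small compactly supported disturbances can break down \cite{Si}, and in the irrotational case they must \cite{KWYY}. Global solutions near rest have been constructed under sign conditions that make the waves rarefying \cite{Yu,ASY}. With rotation, singular limits of weak and dissipative solutions were justified on bounded time intervals in \cite{FGN,CN,Ch,NT}. For strong solutions in $\R^3$, Ngo and Scrobogna \cite{NS} obtained a lifespan $T^*\gtrsim\e^{-\alpha}$ when $\delta=\e$. Mu \cite{Mu} proved $T^*\gtrsim\e^{-1/7}$ and decay of the solution in both limits, and Fujii, Li and Mu \cite{FLM} allowed a two-dimensional component in the data. The best lifespan we know of is due to Ko, Pausader, Takada and Widmayer \cite{KPTW} (see also \cite{FW} for the linear theory). For $m>7/2$ and any $p>2$ it reads
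\begin{equation}\label{kptw}
T^*\gtrsim\e^{-\frac1{p-1}}\|U(0)\|_{H^m}^{-\frac p{p-1}},
\end{equation}
which approaches but does not reach $\e^{-1}$. These authors ask whether rotation can produce global solutions.

Our purpose is to remove the restriction on time. We construct global strong solutions close to any given datum, and we use them to control all weak solutions for all times. The starting point is the local theory (\cite{Ma}; see also \cite[Proposition 2.1]{KPTW}).

\begin{proposition}\label{local}
For $m\geq3$ and $U(0)\in H^m$, the system \eqref{CEL} has a unique maximal solution in $C([0,T^*);H^m)$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla U\|_{L^\infty}dt=\infty$. The same holds backward in time.
\end{proposition}

Let
\[
\cO=\{\xi\in\R^3:\xi_h\neq0,\ \xi_3\neq0\},\qquad \cD=\{V:\R^3\to\R^4:\ \hat V\in C_c^\infty(\cO)\}.
\]
The space $\cD$ does not depend on the parameters and is dense in every $H^m$. Its elements may be arbitrarily large and need not be well prepared. Our first result is the following.

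\begin{theorem}\label{th1}
Let $V\in\cD$. There is $\e_0>0$ such that, for $0<\e\leq\e_0$ and all $\delta$ satisfying \eqref{reg}, the system \eqref{CEL} has a unique global solution $U\in C([0,\infty);H^3)$ with
\[
\lim_{t\to\infty}\|U(t)-S(t)V\|_{H^3}=0.
\]
This solution is smooth, its density lies in $[\frac12,2]$, and for all $m\in\mathbb N$, $t\geq0$ and $p\in[1,\infty]$,
\begin{equation}\label{main}
\|U(t)-S(t)V\|_{H^m}\leq\frac{C_m\e^2}{\e+t},\qquad
\|U\|_{L^p(0,\infty;W^{m,\infty})}\leq C_m\e^{1/p}.
\end{equation}
Here $\e_0$ depends only on $V,\gamma,\nu_0$, and $C_m$ depends in addition only on $m$. For fixed $\e$ and $\delta$, both $\|U(t)-S(t)V\|_{H^m}$ and $\|U(t)\|_{W^{m,\infty}}$ are $O(t^{-3/2})$.
\end{theorem}

\begin{corollary}\label{cor}
(i) Let $m\geq3$ and $U_0\in H^m$. For small $\e$ and all $\delta$ satisfying \eqref{reg}, there are data $U_0^{\e,\delta}\in H^m$ whose solutions $U$ are global, scatter, and satisfy
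\[
\sup_{t\geq0}\|U(t)-S(t)U_0\|_{H^m}+\int_0^\infty\|U\|_{W^{1,\infty}}dt\to0\qquad\text{as }\e\to0,
\]
uniformly in $\delta$. In particular $U_0^{\e,\delta}\to U_0$ in $H^m$.

(ii) For $V\in\cD$ and small $\e$, the solution with the uncorrected datum $U(0)=V$ has lifespan $T^*\geq c\,\e^{-5/3}$, where $c>0$ is independent of $\e$ and $\delta$.
\end{corollary}

Our second result needs no correction of the data and no regularity. Put $P(\rho|\bar\rho)=P(\rho)-P(\bar\rho)-P'(\bar\rho)(\rho-\bar\rho)$, and define the \emph{energy variable}
\[
\cU=\Big(\frac{\theta(\rho)}\delta,\ \sqrt\rho\,u\Big)^\top,\qquad\theta(\rho)=\mathrm{sign}(\rho-1)\sqrt{P(\rho|1)/\bg}.
\]
The physical energy is exactly $\frac12\|\cU\|_{L^2}^2$. For bounded $U$ and small $\delta$ we have $\cU=U+O(\delta|U|^2)$.

\begin{definition}\label{def}
Fix $C_0\geq0$, and let $(\rho_0,u_0)$ be data with $\rho_0\geq0$ and energy variable $\cU_0\in L^2$. A \emph{dissipative solution} consists of measurable $\rho\geq0$ and $u$ on $(0,\infty)\times\R^3$, and a weakly-$*$ measurable family $\fR(t)$ of finite matrix-valued measures, such that:
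\begin{itemize}
\item \eqref{el} holds in the weak sense with data $(\rho_0,\rho_0u_0)$ and with $\rho u\otimes u$ replaced by $\rho u\otimes u+\fR$;
\item for a.e. $t$, the energy loss $\fD(t):=\frac12\|\cU_0\|_{L^2}^2-\frac12\|\cU(t)\|_{L^2}^2$ is nonnegative, and the total variation of $\fR(t)$ is at most $C_0\fD(t)$.
\end{itemize}
\end{definition}

Every weak solution satisfying the energy inequality is of this type, with $\fR=0$. The term $\fR$ accommodates limits of approximation schemes, as in \cite{BFH,Ch}. Such solutions may contain shocks and vacuum.

\begin{theorem}\label{th2}
(i) Let $V\in\cD$. If $\e$ is small, depending on $V$, and \eqref{reg} holds, then every dissipative solution satisfies
\begin{equation}\label{weak}
\|\cU(t)-S(t)V\|_{L^2}^2+\fD(t)\leq C_*\|\cU_0-V\|_{L^2}^2+C_V\e^2\qquad\text{for a.e. }t>0.
\end{equation}
The constant $C_*$ depends only on $\gamma$ and $C_0$, and $C_V$ is independent of $\e$, $\delta$, $t$ and the solution.

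(ii) Let $U_0\in L^2$ be arbitrary. For any sequence of dissipative solutions with $\e\to0$, \eqref{reg} and $\cU_0\to U_0$ in $L^2$,
\[
\operatorname*{ess\,sup}_{0<t<\infty}\Big(\|\cU(t)-S(t)U_0\|_{L^2}^2+\fD(t)\Big)\to0.
\]

(iii) For any $\e,\delta>0$, every dissipative solution has a scattering state $V_+\in L^2$, in the sense that $S(-t)\cU(t)\rightharpoonup V_+$ in $L^2$ as $t\to\infty$ outside a null set. In the situation of (ii), $V_+\to U_0$ strongly in $L^2$.
\end{theorem}

In Section \ref{s2} we derive these results from three propositions. The first is a decay estimate, proved in Section \ref{s3}. The second provides an approximate solution and is proved in Section \ref{s4}. The third is a stability estimate, proved in Section \ref{s5}, where we also show that rotation is indispensable.

\begin{remark}
If $U$ solves \eqref{CEL}, then $\e U(\e t,x)$ solves it with Rossby number $1$ and Mach number $\nu$. So at fixed parameters Theorem \ref{th1} gives global strong solutions with data $aV+O(a^2)$, for every $V\in\cD$ and every small amplitude $a>0$. To our knowledge, no nontrivial global decaying $H^m$ solution of \eqref{el} was known.

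We do not prove global regularity for an open set of data, so the question of \cite{KPTW} is not answered in its literal form. In Theorem \ref{th1} the state at $t=\infty$ is prescribed, and $U(0)$ is an output. For the uncorrected problem we obtain Corollary \ref{cor}(ii), which improves \eqref{kptw} on $\cD$, and Theorem \ref{th2}. By the latter, whatever singularities may form, they dissipate at most $O(\e^2)$ of the energy over the entire evolution when $U(0)\in\cD$.
\end{remark}

\begin{remark}
Theorem \ref{th2}(ii) fails without rotation, even for radial sound waves; see Example \ref{ex}. Also, weak convergence in (iii) cannot be replaced by strong convergence. Indeed, $\rho=1$, $u=-\e^{-1}(\ez\times x)\mathbf 1_{|x|<R}$ is a steady weak solution for every $R>0$, and its scattering state is zero.
\end{remark}

\begin{remark}
Correcting a linear wave by a normal form and then solving backward from infinity is the usual approach to final state problems. Our bilinear estimates follow the ideas of normal forms \cite{Sh} and space-time resonances \cite{GMS}. Decay at the rate $t^{-3/2}$ off the degenerate set, and the ellipsoidal level sets of the acoustic phase, appear in \cite{KPTW}. The linear flow was represented explicitly in \cite{Mas}, where formula \eqref{inv} below may be implicit.

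What drives the nonlinear argument is that, by \eqref{inv} and \eqref{harm}, the only space-time resonance over $\cO$ is the interaction of a wave with its own conjugate, and the conservation laws cancel it. The main technical difficulty is the limit $\nu\to0$. There the radial dispersion of sound and the detuning of its second harmonic both degenerate like $\nu^2$.
\end{remark}

We write $\xi_h=(\xi_1,\xi_2)$, $\xi'=\xi/|\xi|$ and $\br s=1+|s|$. Condition \eqref{reg} is in force throughout. Constants in $\lesssim$ may depend on $\gamma$, $\nu_0$, $V$ and the Sobolev index, but never on $\e$, $\delta$ or $t$.

\section{Proofs of the main results}\label{s2}

The symbol of $\cL$ is $iM(\xi)$, where $M$ is Hermitian with characteristic polynomial
\[
\mathfrak p(\lambda,\xi)=\lambda^4-(|\xi|^2+\nu^2)\lambda^2+\nu^2\xi_3^2.
\]
Put $A=|\xi+\nu\ez|$ and $B=|\xi-\nu\ez|$. On $\cO$ the positive roots are the acoustic and inertial frequencies
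\[
\lambda_1=\frac{A+B}2\quad>\quad\lambda_2=\frac{|A-B|}2=\frac{\nu|\xi_3|}{\lambda_1}.
\]
The other roots are $\lambda_{-j}=-\lambda_j$. Let $\Pi_l$, $l=\pm1,\pm2$, be the eigenprojections.

We call a function of $(\nu,\xi)$ or $(\nu,\xi,\eta)$ \emph{regular} if it is $C^\infty$ on $[0,\nu_0]\times\cO$ or $[0,\nu_0]\times\cO^2$, including $\nu=0$. An \emph{amplitude} is a regular function with compact support in that set. All its derivatives are bounded uniformly in $\nu$. Since $\lambda_1$ is smooth and even in $\nu$, there are regular $\mu_1,\mu_2$ with
\begin{equation}\label{mu}
\lambda_1=|\xi|+\nu^2\mu_1,\quad\lambda_2=\nu\mu_2,\qquad
\mu_1|_{\nu=0}=\frac{|\xi_h|^2}{2|\xi|^3},\quad\mu_2|_{\nu=0}=\frac{|\xi_3|}{|\xi|}.
\end{equation}
The projections are regular too. For $\Pi_{\pm1}$ this holds because $\pm\lambda_1$ remain simple at $\nu=0$. Then $\Pi=I-\Pi_1-\Pi_{-1}$ is regular and $M\Pi$ vanishes at $\nu=0$, so $\Pi_{\pm2}=\frac12\big(\Pi\pm M\Pi/(\nu\mu_2)\big)$ is regular. As $\cL$ is real, for $V\in\cD$ we have
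\begin{equation}\label{lin}
S(t)V=2\,\mathrm{Re}(U_1+U_2),\qquad U_j=\int e^{ix\cdot\xi-i\frac t\delta\lambda_j(\xi)}f_j(\xi)\,d\xi,
\end{equation}
with the amplitudes $f_j=(2\pi)^{-3}\Pi_j\hat V$.

\subsection{The propagator and an approximate solution}

The two types of waves reach their full decay rate on the time scales
\[
\tau_1=\delta/\nu^2,\qquad\tau_2=\e.
\]
Note that $\delta\lesssim\e\lesssim\tau_1$ and $\delta\tau_1=\e^2$. We set
\begin{align*}
&d_1=\br{t/\delta}^{-1}\br{t/\tau_1}^{-1/2},&&d_2=\br{t/\tau_2}^{-3/2},\\
&r=d_1\br{t/\tau_1}^{-1}+d_2\br{t/\tau_2}^{-1},&&z=\delta\br{t/\tau_1}^{-3/2}+\e\br{t/\e}^{-3/2},
\end{align*}
and $w(t)=\int_t^\infty r\,ds$. Direct integration gives
\begin{equation}\label{int1}
\int_0^\infty(d_1+d_2)\,dt\lesssim\delta\log(2+\nu^{-1})+\e\lesssim\e
\end{equation}
and
\begin{equation}\label{int2}
\int_0^\infty(z+w)\,dt=\int_0^\infty(z+tr)\,dt\lesssim\delta\tau_1+\e^2\lesssim\e^2,\qquad z+w\lesssim\frac{\e^2}{\e+t}.
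\end{equation}
For the last bound, use $\delta\br{t/\tau_1}^{-1}=\e^2/(\tau_1+t)$ and $w\leq\min\{\int r,\ t^{-1}\int sr\}$.

\begin{proposition}\label{disp}
For every amplitude $f$, $j=1,2$, $\e>0$ and $t\geq0$,
\[
\sup_{x\in\R^3}\Big|\int e^{ix\cdot\xi-i\frac t\delta\lambda_j(\xi)}f\,d\xi\Big|\leq C_f\,d_j(t).
\]
In particular, $\|S(t)V\|_{W^{m,\infty}}\lesssim d_1+d_2$ for $V\in\cD$.
\end{proposition}

\begin{proposition}\label{app}
Let $V\in\cD$ and $\e\leq1$. There is a real function $Z$, smooth in $t\geq0$ with values in every $H^m$, such that $U^a=S(t)V+Z$ and
$R=\partial_tU^a+\delta^{-1}\cL U^a+\cN(U^a,U^a)$ satisfy
\[
\|Z(t)\|_{H^m}\lesssim z(t),\qquad\|R(t)\|_{H^m}\lesssim r(t)\qquad\text{for every }m.
\]
\end{proposition}

\subsection{Global existence and scattering}

We prove Theorem \ref{th1}. For $T>0$ let $U_T$ be the solution of \eqref{CEL} with $U_T(T)=U^a(T)$, continued backward in time. The difference $W=U_T-U^a$ solves
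\[
\partial_tW+\delta^{-1}\cL W+\cN(U^a+W,W)+\cN(W,U^a)=-R,\qquad W(T)=0.
\]
The operator $\cL$ is skew-adjoint and has constant coefficients. Moreover $\cN(U,\cdot)=\sum_kA_k(U)\partial_k$ with symmetric matrices $A_k(U)$ that are linear in $U$. The standard commutator estimates therefore give
\begin{equation}\label{en}
\Big|\frac d{dt}\|W\|_{H^m}\Big|\lesssim\big(\|U^a\|_{W^{m+1,\infty}}+\|\nabla W\|_{L^\infty}\big)\|W\|_{H^m}+\|R\|_{H^m}.
\end{equation}
By Propositions \ref{disp} and \ref{app}, together with \eqref{int1} and \eqref{int2}, we have $\int_0^\infty\|U^a\|_{W^{m+1,\infty}}dt\lesssim\e$.

Suppose that $U_T$ exists on $[t_0,T]$, with $t_0\geq0$, and that $\int_{t_0}^T\|\nabla W\|_{L^\infty}dt\leq1$. Gronwall's inequality yields
\begin{equation}\label{W}
\|W(t)\|_{H^m}\leq C_mw(t)\qquad\text{for }t_0\leq t\leq T\text{ and every }m.
\end{equation}
Taking $m=3$ and using \eqref{int2}, we get $\int_{t_0}^T\|\nabla W\|_{L^\infty}dt\leq C\e^2\leq\frac12$ once $\e_0$ is small. By continuity and Proposition \ref{local}, $U_T$ exists on $[0,T]$ and \eqref{W} holds there.

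In particular $\int_0^T\|\nabla U_T\|_{L^\infty}dt$ is bounded independently of $T$. The $L^2$ estimate for the difference of two solutions gives, for $t\leq T<T'$,
\[
\|U_{T'}(t)-U_T(t)\|_{L^2}\lesssim\|U_{T'}(T)-U^a(T)\|_{L^2}\lesssim w(T).
\]
Interpolating with \eqref{W}, we see that $U_T$ converges as $T\to\infty$, in every $H^m$ and locally uniformly in time. The limit $U$ is a global solution with
\[
\|U-S(t)V\|_{H^m}\lesssim z+w,\qquad\|U\|_{W^{m,\infty}}\lesssim d_1+d_2+z+w.
\]
Now \eqref{int1} and \eqref{int2} give \eqref{main} for $p=1$ and $p=\infty$, and hence for all $p$. The rate $t^{-3/2}$ can be read off from $d_j$, $z$ and $w$. Since $\delta\|U\|_{L^\infty}\lesssim\e$, we may decrease $\e_0$ so that
\begin{equation}\label{small}
\tfrac12\leq\rho\leq2,\qquad\delta|u|\leq1,\qquad\int_0^\infty\|\nabla u\|_{L^\infty}dt\leq1.
\end{equation}

It remains to prove uniqueness. Let $\tilde U\in C([0,\infty);H^3)$ be another solution with $\|\tilde U(t)-S(t)V\|_{H^3}\to0$. Then $\|\tilde U(t)\|_{L^\infty}\to0$. So on some interval $[T,\infty)$ its density lies in $[\frac12,2]$, and it is a dissipative solution with $\fR=0$ and $\fD=0$. The energy variables of $\tilde U$ and $U$ differ by $o(1)$ in $L^2$ as $t\to\infty$. The second assertion of Proposition \ref{rel} below, applied on $[T,\infty)$, gives $\tilde U(T)=U(T)$. Hence $\tilde U=U$ by Proposition \ref{local}. \qed

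\subsection{General data and longtime existence}

We prove Corollary \ref{cor}. For (i), choose $V_n\in\cD$ with $V_n\to U_0$ in $H^m$. Choose $\e_n\downarrow0$ with $\e_n\leq\e_0(V_n)$ and $C_m(V_n)\e_n\leq1/n$. For $\e_{n+1}<\e\leq\e_n$, let $U_0^{\e,\delta}$ be the initial value of the solution that Theorem \ref{th1} associates with $V_n$. The claim follows from \eqref{main} and the unitarity of $S(t)$.

For (ii) we use the Strichartz estimate of \cite[Section 2.2]{Mu}: under \eqref{reg},
\begin{equation}\label{str}
\|S(t)f\|_{L^4(\R;W^{1,\infty})}\leq C\e^{1/4}\|f\|_{H^3}.
\end{equation}
Let $U$ be the solution of Theorem \ref{th1}, and let $U+W$ be the solution with datum $V$. Then $\|W(0)\|_{H^4}\lesssim\e$ and
\[
\partial_tW+\delta^{-1}\cL W=-\cN(W,W)-\cN(U,W)-\cN(W,U)=:G.
\]
Suppose that $T<T^*$ and $\int_0^T\|W\|_{W^{1,\infty}}dt\leq1$. Estimate \eqref{en}, with $U$ in place of $U^a$ and $R=0$, gives $\|W\|_{H^4}\lesssim\e$ on $[0,T]$. Also
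\[
\|G\|_{H^3}\lesssim\big(\|W\|_{W^{1,\infty}}+\|U\|_{W^{4,\infty}}\big)\|W\|_{H^4},
\]
so $\|G\|_{L^1(0,T;H^3)}\lesssim\e$. Duhamel's formula and \eqref{str} yield
\[
\int_0^T\|W\|_{W^{1,\infty}}dt\leq CT^{3/4}\e^{5/4}.
\]
The right side is at most $\frac12$ if $T\leq c\,\e^{-5/3}$ with $c$ small. A continuity argument and Proposition \ref{local} finish the proof. \qed

\subsection{The singular limit for dissipative solutions}

We prove Theorem \ref{th2}. Let $\bar\cU$ be the energy variable of the solution given by Theorem \ref{th1}. By \eqref{main},
\[
\|\bar\cU(t)-S(t)V\|_{L^2}\lesssim\e+\delta\lesssim\e\qquad\text{for all }t\geq0.
\]
In view of \eqref{small}, Proposition \ref{rel} applies and gives (i).

For (ii), fix $V\in\cD$. By (i) and the unitarity of $S(t)$, the upper limit of the quantity in (ii) is at most $C\|U_0-V\|_{L^2}^2$, where $C$ depends only on $C_*$. This can be made arbitrarily small.

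For (iii), take $\nu_0=\delta/\e$. Put $Y=((\rho-1)/\delta,\rho u)^\top$ and define the quadratic map
\[
\T(U)=u\otimes u+\bg b^2I\qquad\text{for }U=(b,u)^\top.
\]
By the definition of $\theta$, a dissipative solution satisfies exactly
\begin{equation}\label{cons}
\partial_tY+\delta^{-1}\cL Y=-\big(0,\ \dv(\T(\cU)+\fR)\big)^\top.
\end{equation}
The elementary bounds $|\rho-1-\theta(\rho)|\lesssim\theta(\rho)^2$ and $|\sqrt\rho-1|\lesssim|\theta(\rho)|$ give
\begin{equation}\label{YU}
|Y-\cU|\lesssim\delta|\cU|^2.
\end{equation}
Thus $Y$ is bounded in $L^1+L^2$, while $\T(\cU)+\fR$ has bounded total variation. By approximation we may use smooth test functions with values in $\bigcap_mH^m$. Testing \eqref{cons} with $\Psi=S(t)V$, whose velocity component we denote by $\psi$, we obtain for a.e. $t$
\begin{equation}\label{pair}
\int Y(t)\cdot\Psi(t)\,dx=\int Y(0)\cdot V\,dx+\int_0^t\!\!\int\nabla\psi:\big(\T(\cU)+\fR\big).
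\end{equation}
For $V\in\cD$ the right side converges as $t\to\infty$, by Proposition \ref{disp} and \eqref{int1}. Since $\|\Psi(t)\|_{L^\infty}\to0$, \eqref{YU} shows that $\int S(-t)\cU(t)\cdot V\,dx$ converges too. We apply this to a countable subset of $\cD$ that is dense in $L^2$. As $\cU$ is bounded in $L^2$, the weak limit $V_+$ exists. The last claim follows from (ii) and the weak lower semicontinuity of the norm. \qed

\section{Proof of Proposition \ref{disp}}\label{s3}

\subsection{The group velocity}

\begin{lemma}\label{vel}
(i) For $\nu>0$, the map $(j,\xi)\mapsto\nabla\lambda_j(\xi)$ is injective on $\{1,2\}\times\cO$, and the Hessians $D^2\lambda_j$ are invertible on $\cO$.

(ii) For $0\leq\nu\leq\nu_0$, the map $\nabla\mu_2$ is injective on $\cO$ and $D^2\mu_2$ is invertible.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_j=\frac12(\alpha_++\alpha_-)$, where $|\alpha_+|=A$, $|\alpha_-|=B$ and the signs are locally constant. Put $\kappa=\frac12(\alpha_+-\alpha_-)$. The unit vectors $n_\pm=\nabla\alpha_\pm=(\xi\pm\nu\ez)/\alpha_\pm$ are not parallel, because $\xi_h\neq0$. Hence
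\[
v=\tfrac12(n_++n_-)=\nabla\lambda,\qquad\tilde v=\tfrac12(n_+-n_-)
\]
are nonzero and orthogonal, with $|v|^2+|\tilde v|^2=1$. Adding and subtracting the identities $\xi\pm\nu\ez=(\lambda\pm\kappa)(v\pm\tilde v)$ gives
\[
\xi=\lambda v+\kappa\tilde v,\qquad\nu\ez=\kappa v+\lambda\tilde v.
\]
The second equation shows that $\kappa=\nu v_3/|v|^2$ and $\lambda\tilde v=\nu E(v)$, where $E(v)=\ez-v_3v/|v|^2$ has length $|v_h|/|v|$. As $\lambda>0$, we conclude that $v_h\neq0$ and
\begin{equation}\label{inv}
\lambda=\frac{\nu|v_h|}{|v|\sqrt{1-|v|^2}},\qquad\xi=\lambda v+\frac{\nu^2v_3}{\lambda|v|^2}E(v).
\end{equation}
So $v$ determines $\xi$ and $\lambda$, and therefore $j$. Since $\xi$ is a smooth function of $v$, the matrix $D^2\lambda=\partial v/\partial\xi$ is invertible. This proves (i).

For $j=2$ put $y=\nabla\mu_2$, so that $v=\nu y$. Then \eqref{inv} becomes
\[
\mu_2=\frac{|y_h|}{|y|\sqrt{1-\nu^2|y|^2}},\qquad\xi=\nu^2\mu_2y+\frac{y_3}{\mu_2|y|^2}E(y).
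\]
At $\nu=0$ we have $y\neq0$ and $\mu_2>0$ by \eqref{mu}, so these identities persist by continuity. This proves (ii).
\end{proof}

\subsection{Estimates for inertial waves}

Here $t\lambda_2/\delta=(t/\e)\mu_2$. By Lemma \ref{vel}(ii), $|\det D^2\mu_2|$ is bounded below on the compact support of $f$, uniformly in $\nu$. The method of stationary phase \cite[Chapter VIII]{St} gives the bound $C\br{t/\e}^{-3/2}$, uniformly in $x$ and $\nu$.

\subsection{Estimates for acoustic waves}

Let $s=t/\delta$. We may assume $s\geq1$, and we must prove the bound $Cs^{-1}\br{\nu^2s}^{-1/2}$. The level set $\{\lambda_1=\sigma\}$ is the ellipsoid
\[
\xi=\big(\sqrt{\sigma^2-\nu^2}\,\omega_h,\ \sigma\omega_3\big),\qquad\omega\in\mathbb S^2.
\]
The coordinates $(\sigma,\omega)$ are regular functions of $\xi$. On the support of $f$ we have $\sigma\leq C$, $\sqrt{\sigma^2-\nu^2}\geq c$ and $|\omega_h|\geq c$. The integral takes the form
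\[
I=\int_Je^{-is\sigma}\int_{\mathbb S^2}e^{iy(\sigma)\cdot\omega}a(\sigma,\omega)\,d\omega\,d\sigma,\qquad y(\sigma)=\big(\sqrt{\sigma^2-\nu^2}\,x_h,\ \sigma x_3\big).
\]
Here $J$ is an interval on which the above bounds on $\sigma$ hold, and $a$ is supported in $J\times\{|\omega_h|\geq c\}$ with uniformly bounded derivatives. On $J$ we have $|y|\approx|x|$ and $|\partial_\sigma^ky|\lesssim|x|$. We distinguish three cases, with small constants $c_1$ and $c_2$.

\textbf{The case $|x|\leq c_1s$.} The $\sigma$-derivative of the phase has modulus at least $s/2$. Two integrations by parts give $|I|\lesssim s^{-2}$.

\textbf{The case $|x|>c_1s$ and $|x_h|\leq c_2|x|$.} The directions $\pm y/|y|$ stay away from the support of $a(\sigma,\cdot)$. Integration by parts on the sphere gives $|I|\lesssim|x|^{-2}\lesssim s^{-2}$.

\textbf{The case $|x|>c_1s$ and $|x_h|>c_2|x|$.} By stationary phase on the sphere, the inner integral equals $\sum_\pm e^{\pm i|y|}a_\pm(\sigma,y)$, where
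\[
|a_\pm|+|\partial_\sigma a_\pm|+|y||\nabla_ya_\pm|\lesssim|y|^{-1}.
\]
Thus $a_\pm(\sigma,y(\sigma))$ and its derivative are $O(s^{-1})$. From $|y|^2=\sigma^2|x|^2-\nu^2|x_h|^2$ we compute
\[
-\partial_\sigma^2|y|=\frac{\nu^2|x|^2|x_h|^2}{|y|^3}\gtrsim\nu^2s.
\]
Van der Corput's lemma, together with the trivial bound, gives $|I|\lesssim s^{-1}\br{\nu^2s}^{-1/2}$.

Since $s^{-2}\lesssim s^{-1}\br{\nu^2s}^{-1/2}$, Proposition \ref{disp} is proved. \qed

\section{Proof of Proposition \ref{app}}\label{s4}

\subsection{Bilinear estimates}

For $j,k\in\{1,2\}$ and a symbol $q(\xi,\eta)$, define
\[
\cB^\pm_{jk}[q](t,x)=\iint e^{i\Phi}q\,d\xi\,d\eta,\qquad\Phi=x\cdot(\xi\pm\eta)-\frac t\delta\big(\lambda_j(\xi)\pm\lambda_k(\eta)\big).
\]
Let $g_j=\frac{\tau_j}\delta\big(\nabla\lambda_j(\xi)-\nabla\lambda_j(\eta)\big)$. By \eqref{mu},
\begin{equation}\label{g}
g_1=\frac{\xi'-\eta'}{\nu^2}+\nabla\mu_1(\xi)-\nabla\mu_1(\eta),\qquad g_2=\nabla\mu_2(\xi)-\nabla\mu_2(\eta).
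\end{equation}
We call a symbol \emph{$j$-null} if each of its components has the form $X\cdot g_j$ with an amplitude $X$. A $1$-null symbol may be as large as $\nu^{-2}$.

\begin{lemma}\label{bil}
Let $t>0$ and $m\in\mathbb N$.

(i) If $q$ is an amplitude, then $\|\cB^\pm_{jk}[q]\|_{H^m}\lesssim d_j$ and $\|\cB^\pm_{12}[q]\|_{H^m}\lesssim d_1\br{t/\tau_1}^{-1}$.

(ii) If $q$ is $j$-null, then $\|\cB^\pm_{jj}[q]\|_{H^m}\lesssim d_j\tau_j/t$.

(iii) An amplitude that vanishes on the diagonal $\xi=\eta$ is $j$-null for $j=1,2$.
\end{lemma}

\begin{proof}
Choose a real $\varphi\in C_c^\infty(\cO)$ with $q=\varphi(\xi)\varphi(\eta)q$, and write
\[
q=\varphi(\xi)\varphi(\eta)\iint e^{i(y\cdot\xi+\tilde y\cdot\eta)}\check q(y,\tilde y)\,dy\,d\tilde y,\qquad\|\check q\|_{L^1}\lesssim1.
\]
Then $\cB^\pm_{jk}[q]$ is a superposition, with weight $\check q$, of products of translates of two linear waves with amplitude $\varphi$ (the second one conjugated for the minus sign). We bound the first factor in $L^\infty$ by Proposition \ref{disp} and the second in $L^2$. As the Fourier support is bounded, this proves the first estimate in (i).

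The operator $\nabla_\xi\mp\nabla_\eta$ annihilates $x\cdot(\xi\pm\eta)$, so
\begin{equation}\label{ibp}
(\nabla_\xi\mp\nabla_\eta)\Phi=-\frac t\delta\big(\nabla\lambda_j(\xi)-\nabla\lambda_k(\eta)\big).
\end{equation}
For $j=k$, integration by parts gives
\[
\cB^\pm_{jj}[X\cdot g_j]=\frac{\tau_j}{it}\,\cB^\pm_{jj}[(\nabla_\xi\mp\nabla_\eta)\cdot X],
\]
which proves (ii). The regular function $\nabla\lambda_1(\xi)-\nabla\lambda_2(\eta)$ never vanishes: for $\nu>0$ this is Lemma \ref{vel}(i), and for $\nu=0$ the function equals $\xi'$. So one integration by parts based on \eqref{ibp} gains a factor $\delta/t\lesssim\tau_1/t$ in $\cB^\pm_{12}[q]$. This completes (i).

For (iii) we use the following fact. Suppose that $G$ is a regular vector function which, for each $\nu\in[0,\nu_0]$, vanishes exactly on the diagonal and has injective differential $D_\xi G$ there. Then every scalar amplitude $q$ vanishing on the diagonal equals $X\cdot G$ for some amplitude $X$.

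Indeed, near a point off the diagonal we have $q=(qG/|G|^2)\cdot G$. Near a point on it, Taylor's formula gives $q=\tilde q\cdot(\xi-\eta)$ and $G=K(\xi-\eta)$, with $\tilde q$ and $K$ smooth and $K$ a matrix of rank $3$. Hence $\xi-\eta=(K^\top K)^{-1}K^\top G$. A partition of unity proves the fact.

For $j=2$ we take $G=g_2$ and use Lemma \ref{vel}(ii). For $j=1$ we take
\[
G=\big(\nu^2g_1,\ (\xi'+\eta')\cdot g_1\big).
\]
Because $(\xi'+\eta')\cdot(\xi'-\eta')=0$, the singular term in \eqref{g} drops out of the last component, and $G$ is regular. For $\nu>0$ the hypotheses on $G$ follow from Lemma \ref{vel}(i). For $\nu=0$ the first part of $G$ is $\xi'-\eta'$. When $\xi'=\eta'$, the last component equals
\[
|\xi_h'|^2\big(|\eta|^{-2}-|\xi|^{-2}\big)
\]
by \eqref{mu}. So $G$ vanishes only for $\xi=\eta$. The differential of the first part has exactly the radial direction as its kernel, and the last component has nonzero radial derivative. Thus the fact applies. Finally,
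\[
(X_1,X_2)\cdot G=\big(\nu^2X_1+X_2(\xi'+\eta')\big)\cdot g_1,
\]
which proves (iii).
\end{proof}

\subsection{Reduction to divergence form}

Write $U^0=S(t)V=(b,u)^\top$, so that $\delta\partial_tb=-\dv u$ and $\delta\partial_tu=-\nu\ez\times u-\nabla b$. Let
\[
Q=\big(\tfrac{\bg-1}2b^2,\ -bu\big)^\top.
\]
Then
\[
(\delta\partial_t+\cL)Q=\big(-u\cdot\nabla b-\bg b\,\dv u,\ \ u\,\dv u+\bg b\nabla b\big)^\top,
\]
and therefore
\begin{equation}\label{F}
(\partial_t+\delta^{-1}\cL)(\delta Q)+\cN(U^0,U^0)=\big(0,\ \dv\T(U^0)\big)^\top=:F.
\end{equation}
Inserting \eqref{lin}, we can write
\begin{equation}\label{Fsum}
F=\mathrm{Re}\sum_\pm\Big(\cB^\pm_{11}[q_1^\pm]+\cB^\pm_{22}[q_2^\pm]+\cB^\pm_{12}[q^\pm]\Big)
\end{equation}
with $\mathbb C^4$-valued amplitudes supported in $(\mathrm{supp}\,\hat V)^2$. Because of the divergence in \eqref{F}, the amplitudes $q_j^-$ vanish for $\xi=\eta$. By Lemma \ref{bil}, the terms $\cB^-_{jj}[q_j^-]$ and $\cB^\pm_{12}[q^\pm]$ are $O(r)$ in $H^m$. Only the second harmonics $\cB^+_{jj}[q_j^+]$ remain.

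\subsection{Removal of the second harmonics}

For $j\in\{1,2\}$, $l\in\{\pm1,\pm2\}$ and $\xi,\eta,\xi+\eta\in\cO$, put
\[
\Delta_{jl}=\frac{\tau_j}\delta\big(\lambda_l(\xi+\eta)-\lambda_j(\xi)-\lambda_j(\eta)\big),\qquad\Delta^0_{jl}(\xi)=\Delta_{jl}(\xi,\xi).
\]

\begin{lemma}\label{res}
The function $1/\Delta_{jl}^0$ is regular. If $q$ is an amplitude supported in $\{\xi+\eta\in\cO\}$, then $(1-\Delta_{jl}/\Delta^0_{jl})q$ is $j$-null.
\end{lemma}

\begin{proof}
Let $\nu>0$ and $\lambda=\lambda_j(\xi)$. The equation $\mathfrak p(\lambda,\xi)=0$ reads $\lambda^2(\lambda^2-|\xi|^2)=\nu^2(\lambda^2-\xi_3^2)$. Hence
\begin{equation}\label{harm}
\mathfrak p(2\lambda,2\xi)=16\lambda^2(\lambda^2-|\xi|^2)-4\nu^2(\lambda^2-\xi_3^2)=12\nu^2(\lambda^2-\xi_3^2).
\end{equation}
This is nonzero, since $\mathfrak p(\pm\xi_3,\xi)=-\xi_3^2|\xi_h|^2\neq0$ on $\cO$. So $\Delta^0_{jl}\neq0$ for $\nu>0$. We examine $\nu=0$ by means of \eqref{mu}.
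\begin{itemize}
\item If $j=2$ and $l=\pm2$, then $\Delta_{jl}$ is smooth up to $\nu=0$, where $\Delta_{jl}^0=(\pm1-2)\mu_2\neq0$.
\item If $j=2$ and $l=\pm1$, then $\nu\Delta_{jl}$ is smooth up to $\nu=0$, where its diagonal value is $\pm2|\xi|$.
\item If $j=1$ and $l\neq1$, then $\nu^2\Delta_{jl}$ is smooth up to $\nu=0$, where its diagonal value is $-2|\xi|$ or $-4|\xi|$.
\end{itemize}
In these cases $1/\Delta^0_{jl}$ is regular, and $(1-\Delta_{jl}/\Delta^0_{jl})q$ is an amplitude vanishing on the diagonal. Lemma \ref{bil}(iii) applies.

If $j=l=1$, we use $(|\xi|+|\eta|)^2-|\xi+\eta|^2=|\xi||\eta||\xi'-\eta'|^2$ to write
\begin{equation}\label{D11}
\Delta_{11}=\mu_1(\xi+\eta)-\mu_1(\xi)-\mu_1(\eta)-\frac{|\xi||\eta|(\xi'-\eta')}{|\xi|+|\eta|+|\xi+\eta|}\cdot\frac{\xi'-\eta'}{\nu^2}.
\end{equation}
Thus $\Delta_{11}^0=\mu_1(2\xi)-2\mu_1(\xi)$ is regular. At $\nu=0$ it equals $-\frac32\mu_1(\xi)\neq0$, so its inverse is regular. In \eqref{D11} we substitute
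\[
\nu^{-2}(\xi'-\eta')=g_1-\big(\nabla\mu_1(\xi)-\nabla\mu_1(\eta)\big).
\]
Each component of $(1-\Delta_{11}/\Delta_{11}^0)q$ is then the sum of a term $X\cdot g_1$ and an amplitude vanishing on the diagonal. It is $1$-null by Lemma \ref{bil}(iii).
\end{proof}

Choose $\zeta\in C_c^\infty(\cO^2)$ supported in $\{\xi+\eta\in\cO\}$, with $\zeta(\xi,\xi)=1$ for $\xi\in\mathrm{supp}\,\hat V$. Define
\[
q_{jl}=\zeta\,\Pi_l(\xi+\eta)\,q_j^+,\qquad Z_j=\tau_j\sum_l\cB^+_{jj}\big[iq_{jl}/\Delta^0_{jl}\big].
\]
These symbols are amplitudes, so
\begin{equation}\label{Zj}
\|Z_j\|_{H^m}\lesssim\tau_jd_j.
\end{equation}
On $\cB^+_{jj}[q]$ with $q$ in the range of $\Pi_l(\xi+\eta)$, the operator $\partial_t+\delta^{-1}\cL$ multiplies the symbol by $i\Delta_{jl}/\tau_j$. Therefore
\[
E_j:=(\partial_t+\delta^{-1}\cL)Z_j+\cB^+_{jj}[q_j^+]=\cB_{jj}^+\Big[(1-\zeta)q_j^++\sum_l\Big(1-\frac{\Delta_{jl}}{\Delta^0_{jl}}\Big)q_{jl}\Big].
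\]
The last symbol is $j$-null by Lemmas \ref{bil}(iii) and \ref{res}. Hence
\begin{equation}\label{Ej}
\|E_j\|_{H^m}\lesssim d_j\tau_j/t.
\end{equation}

\subsection{Estimates for the residual}

The corrector $Z_j$ is useful only for $t\gtrsim\tau_j$. Let $\chi$ be a smooth real function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_j=\chi(t/\tau_j)$ and
\[
Z=\delta Q+\mathrm{Re}(\chi_1Z_1+\chi_2Z_2).
\]
We have $\|Q\|_{H^m}\lesssim d_1+d_2$ and $d_1\lesssim\br{t/\tau_1}^{-3/2}$. Also $\tau_1d_1\lesssim\delta\br{t/\tau_1}^{-3/2}$ for $t\geq\tau_1$. With \eqref{Zj}, this gives $\|Z\|_{H^m}\lesssim z$.

By \eqref{F},
\[
R=F+\mathrm{Re}\sum_j(\partial_t+\delta^{-1}\cL)(\chi_jZ_j)+\cN(U^0,Z)+\cN(Z,U^0)+\cN(Z,Z).
\]
For the second harmonics in \eqref{Fsum} we use the identity
\[
\cB^+_{jj}[q_j^+]+(\partial_t+\delta^{-1}\cL)(\chi_jZ_j)=(1-\chi_j)\cB^+_{jj}[q_j^+]+\chi_jE_j+(\partial_t\chi_j)Z_j.
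\]
The first and third terms on the right vanish for $t\geq2\tau_j$ and are $O(d_j)$ in $H^m$. The second vanishes for $t\leq\tau_j$ and obeys \eqref{Ej}. So the sum is $O(d_j\br{t/\tau_j}^{-1})=O(r)$. The other terms of $F$ have already been bounded by $r$.

The terms containing $\cN$ are $O\big((d_1+d_2)z+z^2\big)$ in $H^m$. By \eqref{int2},
\[
z\lesssim\e\br{t/\e}^{-1}\lesssim\e\br{t/\tau_1}^{-1},
\]
so $(d_1+d_2)z\lesssim\e r$. Finally $\delta^2=\e^2\nu^2$ and $\nu^2\br{t/\tau_1}^{-1}=\delta/(\tau_1+t)\lesssim\br{t/\delta}^{-1}$, so
\[
z^2\lesssim\e^2\br{t/\delta}^{-1}\br{t/\tau_1}^{-2}+\e^2\br{t/\e}^{-3}\lesssim\e^2r.
\]
Thus $\|R\|_{H^m}\lesssim r$, and Proposition \ref{app} is proved. \qed

\section{A result of the relative energy method}\label{s5}

The following proposition was used in Section \ref{s2}. It is an instance of the method of Dafermos \cite{Da}; versions for rotating fluids appear in \cite{CN,Ch}. What matters here is that its constant does not depend on time.

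\begin{proposition}\label{rel}
Let $(\bar\rho,\bar u)$ be a solution of \eqref{el} satisfying \eqref{small}, with $(\bar\rho-1,\bar u)\in C^1([0,\infty);H^m)$ for all $m$. Let $\bar\cU$ be its energy variable. Then every dissipative solution satisfies
\[
\|\cU(t)-\bar\cU(t)\|_{L^2}^2+\fD(t)\leq C\|\cU_0-\bar\cU(0)\|_{L^2}^2\qquad\text{for a.e. }t>0.
\]
If $\fD=0$, then also $\|\cU_0-\bar\cU(0)\|_{L^2}^2\leq C\|\cU(t)-\bar\cU(t)\|_{L^2}^2$ for a.e. $t>0$. The constant $C$ depends only on $\gamma$ and $C_0$.
\end{proposition}

\begin{proof}
Write \eqref{cons} as
\[
\partial_tY+\sum_k\partial_k\mathcal F_k(Y)+\mathcal CY=-(0,\dv\fR)^\top,
\]
where $\mathcal C$ is the Coriolis matrix. Let $e(Y)=\frac12|\cU|^2$. Then $e''\mathcal F_k'$ is symmetric and $e'(Y)\cdot\mathcal CY=0$. The function $\Lambda=e'(\bar Y)$ has velocity component $\bar u$ and solves
\[
\partial_t\Lambda=-\sum_k\mathcal F_k'(\bar Y)^\top\partial_k\Lambda-e''(\bar Y)\mathcal C\bar Y.
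\]
The relative energy is
\[
\mathcal E=\int\big[e(Y)-e(\bar Y)-\Lambda\cdot(Y-\bar Y)\big]dx=\frac12\int\Big[\rho|u-\bar u|^2+\frac{P(\rho|\bar\rho)}{\bg\delta^2}\Big]dx.
\]
We test the difference of the equations for $Y$ and $\bar Y$ with $\Lambda$. The Coriolis terms add up to the derivative of $e'(Y)\cdot\mathcal CY$ at $\bar Y$ in the direction $Y-\bar Y$, which is zero. The flux terms leave only the Taylor remainder $\mathcal F_k(Y)-\mathcal F_k(\bar Y)-\mathcal F'_k(\bar Y)(Y-\bar Y)$, whose density component vanishes. Since the smooth solution conserves energy, we obtain for a.e. $t$
\begin{equation}\label{relid}
\mathcal E(t)+\fD(t)=\mathcal E(0)-\int_0^t\!\!\int\nabla\bar u:\Big[\rho(u-\bar u)\otimes(u-\bar u)+\frac{P(\rho|\bar\rho)}{\delta^2}I+\fR\Big].
\end{equation}
The inner integral is bounded in modulus by $C\|\nabla\bar u\|_{L^\infty}(\mathcal E+\fD)$. Gronwall's inequality and \eqref{small} give $\mathcal E(t)+\fD(t)\leq C\mathcal E(0)$. If $\fD=0$, then $\fR=0$, and Gronwall's inequality applied backward to \eqref{relid} gives $\mathcal E(0)\leq C\mathcal E(t)$.

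It remains to compare $\mathcal E$ with $\|\cU-\bar\cU\|_{L^2}^2$. For $\frac12\leq\bar\rho\leq2$, both $P(\rho|\bar\rho)$ and $(\theta(\rho)-\theta(\bar\rho))^2$ are comparable to $(\rho-\bar\rho)^2$ when $0\leq\rho\leq4$, and to $\rho^\gamma$ when $\rho\geq4$. In particular $(\sqrt\rho-\sqrt{\bar\rho})^2\leq CP(\rho|\bar\rho)$. Moreover
\[
\sqrt\rho\,u-\sqrt{\bar\rho}\,\bar u=\sqrt\rho\,(u-\bar u)+(\sqrt\rho-\sqrt{\bar\rho})\bar u,\qquad|\bar u|\leq\delta^{-1}.
\]
Hence $\mathcal E$ and $\|\cU-\bar\cU\|_{L^2}^2$ are comparable, with constants depending only on $\gamma$.
\end{proof}

We finish by showing that the uniformity in time in Theorem \ref{th2} is due to rotation. The argument adapts the pairing method of Glassey \cite{Gl}.

\begin{example}\label{ex}
Remove the Coriolis term from \eqref{el}. For $f\in C_c^\infty(\R)$, consider the radial sound wave
\[
\Psi_f=(-\partial_s\phi_f,\nabla\phi_f)^\top,\qquad\phi_f=\frac{f(|x|-s)-f(-|x|-s)}{|x|},\qquad s=t/\delta.
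\]
It solves the linearized equations. We claim that for $f\neq0$ there is $\kappa>0$ such that, for every $\delta>0$ and every dissipative solution,
\begin{equation}\label{fail}
\|\cU_0-\Psi_f(0)\|_{L^2}+\operatorname*{ess\,lim\,sup}_{t\to\infty}\|\cU(t)-\Psi_f(t)\|_{L^2}\geq\kappa.
\end{equation}

Let $g=((f')^2)''$, so that $\int(f')^2g''=\int g^2>0$. Let $\psi$ be the velocity component of $\Psi_g$. For large $s$, both waves are supported in a shell $||x|-s|\leq C$, where
\[
\Psi_f=\frac{f'(|x|-s)}s\Big(1,\frac x{|x|}\Big)^\top+O(s^{-2}),\qquad\nabla\psi=\frac{g''(|x|-s)}s\,\frac{x\otimes x}{|x|^2}+O(s^{-2}).
\]
Consequently
\[
\int\nabla\psi:\T(\Psi_f)\,dx=\frac{c_f}s+O(s^{-2}),\qquad c_f=4\pi(1+\bg)\int g^2>0.
\]
Suppose that \eqref{fail} fails for some $\kappa\leq1$. Since $\|\Psi_f(t)\|_{L^2}$ is constant, we have $\fD(t)\leq C\kappa$ for a.e. large $t$. So $\T(\cU)+\fR-\T(\Psi_f)$ has total variation at most $C\kappa$, with $C$ independent of $\delta$. If $\kappa$ is small, it follows that
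\[
\int\nabla\psi:(\T(\cU)+\fR)\geq\frac{c_f}{2s}\qquad\text{for a.e. large }t.
\]
The right side of \eqref{pair}, with $\Psi=\Psi_g$, then tends to infinity. But its left side is bounded, by \eqref{YU} and the boundedness of $\Psi_g$ in $L^2\cap L^\infty$. This contradiction proves \eqref{fail}.
\end{example}

\end{document}
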